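# A short proof that alternating checkerboard surfaces are end-essential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kindred proved that both checkerboard surfaces of a cellular alternating link diagram on a closed orientable surface are end-essential, provided the diagram has no removably nugatory crossing. We deduce this from one elementary lemma about walks in plane graphs. The proof treats prime and composite diagrams together, and it uses no surgery on disks or annuli.

## 1. Introduction

### The theorem

Let $\Sigma$ be a closed orientable surface, possibly disconnected and possibly with sphere components. Put $I=[-1,1]$ and identify $\Sigma$ with $\Sigma\times\{0\}$. A diagram $D\subset\Sigma$ of a link $L\subset\Sigma\times I$ is *cellular* if it cuts $\Sigma$ into disks. A crossing $c$ is *removably nugatory* if the boundary of some disk in $\Sigma$ meets $D$ exactly in $c$.

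Let $F$ be a spanning surface for $L$, and let $M_F$ be $\Sigma\times I$ cut along $F$. We realize $M_F$ inside $\Sigma\times I$ by pushing the two sides of $F$ slightly apart, keeping $L$ fixed. Then $\partial M_F$ consists of $\Sigma\times\partial I$ and a closed surface $S\supset L$ that projects onto $F$. Cutting $S$ along $L$ gives the double cover $\widehat F\to F$ whose points are the points of $F$ together with a choice of side. The interior of $\widehat F$ is $\widetilde F=S\setminus L$.

A *circle* is a simple closed curve. Following [K1, Definition 1.6], $F$ is *end-essential* if:

- **(a)** every circle in $\widetilde F$ that bounds a disk in $M_F$ bounds a disk in $\widetilde F$;
- **(b)** every circle in $\widetilde F$ that is parallel in $M_F$ to a circle in $\Sigma\times\partial I$ bounds a disk in $\widetilde F$;
- **(c)** if a circle in $S$ meets $L$ in one point and bounds a disk in $M_F$, then the corresponding arc in $\widehat F$ is boundary-parallel.

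Conditions (a) and (c) together say that $F$ is *$\pi_1$-essential*.

**Theorem 1** (Kindred [K1, Theorem 1.1]). *If $D\subset\Sigma$ is a cellular alternating link diagram without removably nugatory crossings, then both checkerboard surfaces of $D$ are end-essential.*

This theorem is an ingredient of the virtual flyping theorem [K2].

### Earlier proofs

For reduced prime alternating knot diagrams on $S^2$, essentiality of the checkerboard surfaces goes back to Aumann [A]. Composite diagrams on $S^2$ are covered by Ozawa [O2], who combines the prime case with a theorem on Murasugi sums. On surfaces of higher genus, $\pi_1$-essentiality was proved under primeness hypotheses by Ozawa [O1], Howie [H], and Howie and Purcell [HP, Theorem 3.19]. The last of these proofs uses normal surfaces in angled chunk decompositions.

The only proof of the full Theorem 1 that I know is Kindred's. It has three stages.

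1. For weakly prime diagrams, it excludes compressing disks, end-annuli and $\partial$-compressing disks in turn, by putting each in minimal position with the other checkerboard surface.
2. Three further cut-and-paste arguments show that (a), (b) and (c) survive local connected sums.
3. A general diagram is decomposed into weakly prime summands.

Kindred later extended the second stage to Murasugi sums [K3].

### What is new

The contribution of this note is a simpler proof. In the universal cover of $\Sigma$, a curve on $\widetilde F$ spells a word in the faces of the Tait graph. Lemma 4 below shows that certain letters of such a word cannot be cancelled, and (a), (b) and (c) all follow from it. We do not need weak primeness, a decomposition of the diagram, a theorem on sums of surfaces, or the second checkerboard surface. Only textbook facts about covering spaces, transversality and curves on surfaces are assumed.

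Some ingredients are familiar. The left–right rule for reading the word appears in work of Girão and Purcell on fibering, for orientable surfaces in $S^3$ whose graphs have no cut vertices [GP, Lemma 4.3]; see also [GNS]. Observation 3 is the combinatorial form of the usual outermost-disk step for prime diagrams. The first half of the proof of Lemma 4 is modeled on the normal form for amalgamated products. The new points are Lemma 4 itself, which allows arbitrary cut vertices, and its use in the universal cover.

The argument gives a slightly more general statement. Suppose $D$ is checkerboard colored and its black regions are disks. Its *Tait graph* $G\subset\Sigma$ has a vertex in each black region and an edge through each crossing.

**Theorem 2.** *Let $D\subset\Sigma$ be a checkerboard-colored alternating diagram whose black regions are disks, and let $F$ be its black surface. Suppose that no loop edge of $G$ bounds a disk in $\Sigma$. Let $\gamma$ be a closed curve in $S$, not necessarily simple, such that either*

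- **(i)** *$\gamma$ meets $L$ at most once and is null-homotopic in $M_F$, or*
- **(ii)** *$\gamma$ misses $L$ and is freely homotopic in $M_F$ into $\Sigma\times\partial I$.*

*Then the projection of $\gamma$ to $F$ is null-homotopic in $F$.*

*Proof of Theorem 1 from Theorem 2.* A loop edge of $G$ is a circle that meets $D$ in exactly one crossing. It therefore bounds no disk, and Theorem 2 applies with either color as black.

Let $\gamma$ be a circle as in (a), (b) or (c). Its projection to $F$ is null-homotopic. By homotopy lifting, $\gamma$, viewed as a path in $\widehat F$, is closed and null-homotopic. Being simple, it bounds a disk in $\widehat F$. This gives (a), (b) and (c). In case (c) it shows in particular that $\gamma$ only touches $L$ and cannot cross it. ∎

## 2. Walks in plane graphs

Let $X$ be the oriented plane or sphere. Let $K\subset X$ be a properly embedded, locally finite, piecewise linear graph **without loop edges**. It may be infinite or disconnected, and it may have multiple edges. Its *faces* are the components of $X\setminus K$. Let
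$$\Gamma=\langle\, \text{faces } f \mid f^2=1\,\rangle .$$
A word in the faces is *reduced* if no two consecutive letters are equal. Each element of $\Gamma$ has a unique reduced word, obtained from any word for it by repeatedly deleting pairs $ff$.

A *marked walk* $P$ is an edge path $e_1\cdots e_n$ with $n\ge1$ that never backtracks, together with a marked side of each $e_i$. The marked sides are **alternately left and right**, starting with either. The *word* of $P$ is $f_1\cdots f_n$, where $f_i$ is the face on the marked side of $e_i$. It represents an element $w(P)\in\Gamma$. Every nonempty subwalk of a marked walk is a marked walk.

A *cut circle* is a circle $C\subset X$ that meets $K$ in exactly one point, a vertex. The rest of $C$ lies in a single face. Every other face, and every open edge, lies in one of the two *sides* of $C$, meaning the components of $X\setminus C$. A walk *crosses* $C$ if it meets both sides.

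**Observation 3.** *If the word of a marked walk is not reduced, then the walk crosses a cut circle.*

*Proof.* Suppose $f_i=f_{i+1}=f$, and let $v$ be the vertex at which the walk passes from $e_i$ to $e_{i+1}$. These two edges divide a small disk about $v$ into a left half and a right half. Since the marks alternate, $f$ has a corner at $v$ in each half. Join these corners by a simple arc in $f$, and close it up through $v$. This is a cut circle, and the walk crosses it at $v$. ∎

**Lemma 4.** *Let $U$ be a side of a cut circle. If a marked walk $P$ meets $U$ but has neither endpoint in $U$, then the reduced word of $w(P)$ contains a face that lies in $U$.*

*Proof.* Among all counterexamples $(P,U)$, take one with $P$ shortest. Let $C=\partial U$, let $V$ be its other side, and let $v$ and $f$ be the vertex and the face that $C$ meets.

*First suppose that $P$ crosses $C$.* Cut $P$ wherever it changes sides. The pieces are shorter than $P$ and lie alternately in $\overline U$ and $\overline V$. Each piece begins and ends at $v$, except possibly an initial or final piece in $\overline V$. Apart from these exceptions, minimality shows that the reduced word of each piece contains a face lying on that piece's side of $C$.

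Concatenate the reduced words of all the pieces. The only letter that adjacent pieces can share is $f$. So at each junction at most one pair $ff$ cancels, and two letters brought together by this cancellation lie on opposite sides of $C$. Thus no letter other than $f$ is ever cancelled. A face in $U$ survives, which is a contradiction.

*Now suppose that $P$ does not cross $C$.* Then $P$ is a closed walk in $\overline U$ based at $v$. Each of its letters is $f$ or lies in $U$. As $(P,U)$ is a counterexample, $w(P)\in\{1,f\}$. Since $K$ has no loop edges, $P$ has at least two edges, so its word is not reduced. By Observation 3, $P$ crosses some cut circle $C'$.

Because $v\in\overline f$, the vertex $v$ and the face $f$ cannot lie in opposite sides of $C'$. Hence $C'$ has a side $U'$ with $v\notin U'$ and $f\not\subset U'$. Then $(P,U')$ is also a shortest counterexample, and $P$ crosses $\partial U'$. The first case excludes this. ∎

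**Corollary 5.** *If a marked walk $P$ begins and ends at a vertex $u$, and $h$ is a face with $u\in\overline h$, then $w(P)\notin\{1,h\}$.*

*Proof.* Draw a small cut circle through $u$ inside a corner of $h$. Apply Lemma 4 to the side $U$ that contains $K\setminus\{u\}$, noting that $h\not\subset U$. ∎

## 3. Proof of Theorem 2

We may assume that $\Sigma$ is connected and oriented.

### Push-offs

After an isotopy, $F$ consists of a small disk in $\Sigma$ about each vertex of $G$, together with a narrow half-twisted band along each edge, having that edge as its core. Thus $F$ deformation retracts to $G$, and $M_F\subset(\Sigma\times I)\setminus G$.

Seen from a vertex, an arc of $L$ along its disk continues as the left strand of one band and as the right strand of the next. Since $D$ is alternating, exactly one of these two strands is an overstrand. So the two bands twist with the same handedness. It follows that all bands in a component of $F$ have the same handedness.

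A normal vector to $F$, carried along a walk in $G$, therefore turns like a corkscrew:
$$\dots,\ \text{up},\ \text{left},\ \text{down},\ \text{right},\ \text{up},\ \dots$$
or the mirror image of this. It is vertical at the vertices and horizontal at the midpoints of the edges. Call a lift of the walk to $\widetilde F$ a *push-off*. We have shown:

> $(*)$ A push-off of a walk passes through $\Sigma$ once for each edge, alternately just to the left and just to the right of the walk.

### Words

Let $X$ be the universal cover of $\Sigma$, a plane or a sphere, and let $K\subset X$ be the preimage of $G$. A loop edge of $K$ would project to a null-homotopic loop edge of $G$, which would bound a disk. So $K$ has no loop edges, and Section 2 applies.

Put $Y=(X\times I)\setminus K$, where $X=X\times\{0\}$. This is a covering space of $(\Sigma\times I)\setminus G$, so homotopies in $M_F$ lift to $Y$. For a path $\alpha$ in $Y$ that is transverse to $X$ and has its endpoints off $X$, let $w(\alpha)\in\Gamma$ be the ordered product of the faces it passes through.

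If $\alpha$ is a null-homotopic loop in $Y$, then $w(\alpha)=1$. Indeed, make a null-homotopy transverse to $X$. The arcs in the preimage of $X$ are disjoint and pair up equal letters of the word. These pairs can be cancelled one at a time, outermost first.

By $(*)$, a push-off of a nonconstant, non-backtracking walk in $G$ lifts to a path $\alpha$ that runs alongside a marked walk $P$ in $K$, and $w(\alpha)=w(P)$.

### Case (i)

Every component of $L$ runs along the boundary of some vertex disk. After sliding along $L$, we may assume that $\gamma$ meets $L$ at a point $p$ on the boundary of the disk about a vertex $u$. (If $\gamma$ misses $L$, drag one of its points to such a $p$.) Let $r$ be the radius from $p$ to $u$.

The projection of $\gamma$ is homotopic in $F$, relative to $p$, to $rQr^{-1}$, where $Q$ is a non-backtracking walk in $G$ from $u$ to $u$. We must show that $Q$ is constant. Suppose it is not.

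Lift this homotopy to $\widehat F$. It shows that $\gamma$ is freely homotopic in $S$ to a push-off of $Q$, closed up if necessary by a path from one side of the vertex disk to the other. That path passes through $\Sigma$ only at $p$.

The resulting loop is null-homotopic in $M_F$, so it lifts to a null-homotopic loop in $Y$. Hence $Q$ lifts to a closed marked walk $P$ with
$$w(P)=1\qquad\text{or}\qquad w(P)\,h=1,$$
where $h$ is the face containing the lift of $p$. The closure of $h$ contains the base vertex of $P$. This contradicts Corollary 5.

### Case (ii)

If the curve in $\Sigma\times\partial I$ is null-homotopic there, then case (i) applies. Suppose it is not; we derive a contradiction. Now $X$ is the plane. After a homotopy in $\widetilde F$, the curve $\gamma$ is a push-off of a nonconstant closed walk that does not backtrack, even when read cyclically.

The homotopy from $\gamma$ into $\Sigma\times\partial I$ lifts to a strip
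$$H\colon\mathbb R\times[0,1]\to Y,\qquad H(s+1,\cdot)=t\,H(s,\cdot),$$
where $t\ne1$ is a deck transformation. One edge of the strip runs alongside a bi-infinite marked walk. The other lies in $X\times\partial I$ and so misses $X$. We may assume that the path $\alpha=H(0,\cdot)$ is transverse to $X$ and starts directly above or below a vertex $u$ of the walk.

Let $P_n$ be the part of the walk from $t^{-n}u$ to $t^nu$, consisting of $2n$ periods. Reading around the rectangle $[-n,n]\times[0,1]$ gives
$$w(P_n)=w(t^{-n}\alpha)\,w(t^{n}\alpha)^{-1}. \tag{1}$$

The number of letters on the right is independent of $n$, while $P_n$ has at least $2n$ edges. So the word of some $P_m$ is not reduced. By Observation 3, $P_m$ crosses a cut circle. Let $U$ be the bounded side of that circle.

The deck group is torsion-free and acts properly discontinuously. Hence, for large $n\ge m$, both paths $t^{\pm n}\alpha$ miss $U\times I$. Then $P_n$ meets $U$ and has neither endpoint in $U$, yet no letter on the right of (1) is a face lying in $U$. This contradicts Lemma 4, and completes the proof of Theorems 2 and 1. ∎

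## 4. Two remarks

**Injectivity in the link complement.** Condition (a) is often stated as $\pi_1$-injectivity of $\operatorname{int}F$ in $(\Sigma\times I)\setminus L$. This form follows without the loop theorem. The link complement is the union, along $\widetilde F$, of $M_F\setminus L$ and an $I$-bundle over $\operatorname{int}F$. Each component of $\widetilde F$ is $\pi_1$-injective in the first piece by Theorem 2(i), and in the second because it covers the base. By van Kampen's theorem and the normal form theorem for graphs of groups, each component of the $I$-bundle is $\pi_1$-injective in the union.

**Non-cellular diagrams.** Theorem 2 assumes nothing about the white regions. It therefore also gives [K1, Corollary 3.3], the extension of Theorem 1 to diagrams in which only the regions of $F$ are required to be disks. In [K1] that extension uses a separate argument about stabilization.

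## References

[A] R. J. Aumann, *Asphericity of alternating knots*, Ann. of Math. (2) 64 (1956), 374–392.

[GNS] D. Girão, J. M. Nogueira and A. Salgueiro, *Fiber surfaces from alternating states*, arXiv:1506.05701.

[GP] D. Girão and J. S. Purcell, *State graphs and fibered state surfaces*, arXiv:1902.01524.

[H] J. Howie, *Surface-alternating knots and links*, PhD thesis, University of Melbourne, 2015.

[HP] J. Howie and J. S. Purcell, *Geometry of alternating links on surfaces*, Trans. Amer. Math. Soc. 373 (2020), 2349–2397.

[K1] T. Kindred, *End-essential spanning surfaces for links in thickened surfaces*, arXiv:2210.03218.

[K2] T. Kindred, *The virtual flyping theorem*, arXiv:2210.03720.

[K3] T. Kindred, *How essential is a spanning surface?*, arXiv:2408.16948.

[O1] M. Ozawa, *Non-triviality of generalized alternating knots*, J. Knot Theory Ramifications 15 (2006), 351–360.

[O2] M. Ozawa, *Essential state surfaces for knots and links*, J. Aust. Math. Soc. 91 (2011), 391–404.
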